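\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}

\title{Self-similar scaling limits of Markov processes\\ from their directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for a Markov process to have a self-similar Markov scaling limit whose direction never settles. The state space is arbitrary. The condition is that the direction alone converges, when the process starts from a distant state and runs on a time scale attached to that state. It forces the time scale, evaluated along the path, to converge too, and to become the radial part of the limit. No moment, monotonicity or generator assumption is made. The limits so obtained are exactly the Lamperti--Kiu transforms of conservative Feller Markov additive processes with no absorbing direction. On the real line, the invariance principle holds if and only if each of the first two runs of constant sign has a limit law. The proof rests on a rigidity theorem: a self-similar Markov process whose direction never settles is determined by the laws of its direction process.
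\end{abstract}

\noindent\textit{Keywords:} domain of attraction; invariance principle; Lamperti representation; Markov additive processes; self-similar Markov processes; sign changes

\section{Introduction}

Self-similar processes owe their place in probability to a limit theorem. Lamperti \cite{L62} showed that if a process converges under a rescaling of time and a linear rescaling of space, then the limit has a scaling property. For a strong Markov family $(X,\PP_x)$ on $\R^d$, the property with index $\alpha>0$ says that $(aX_{a^{-\alpha}t},t\ge0)$ under $\PP_x$ has law $\PP_{ax}$ for every $a>0$. We shall use the coordinates
\[
R_t=|X_t|^\alpha,\qquad V_t=X_t/|X_t|.
\]
Thus $V$ is the \emph{direction}, and $R$ is the time scale on which the process is currently moving. Until $X$ reaches the origin,
\begin{equation}\label{LK}
(R_t,V_t)=\bigl(\exp\{\xi_{\tau(t)}\},\Theta_{\tau(t)}\bigr),\qquad
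\tau(t)=\inf\Bigl\{u>0:\int_0^u\exp\{\xi_s\}\,\dd s>t\Bigr\}.
\end{equation}
Here $(\xi,\Theta)$ is a Markov additive process, that is, a strong Markov process for which the law of $(\xi-\xi_0,\Theta)$ depends only on $\Theta_0$. We call (\ref{LK}) the Lamperti--Kiu transform of $(\xi,\Theta)$. The representation is due to Lamperti \cite{L72} for positive processes, and to Kiu \cite{Kiu} and Alili, Chaumont, Graczyk and \.Zak \cite{ACGZ} in $\R^d$. On the real line, Chaumont, Pant\'i and Rivero \cite{CPR} made it explicit by cutting the path at its successive sign changes $H_1<H_2<\cdots$. Entrance from the origin was then studied by Dereich, D\"oring and Kyprianou \cite{DDK} and by Kyprianou, Rivero, \c{S}eng\"ul and Yang \cite{KRSY}.

These works describe the possible limits. The other half of Lamperti's problem is to decide which Markov processes converge to them. Sufficient conditions were obtained by Haas and Miermont \cite{HM} for non-increasing chains on the positive integers, and by Bertoin and Kortchemski \cite{BK} without monotonicity. Haas and Stephenson \cite{HS} treated non-increasing chains with finitely many types, and Georgiou, Mijatovi\'c and Wade \cite{GMW} a class of chains in $\R^d$ with diffusive limits. All these results start from asymptotic assumptions on the increments of the position.

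We show that no information on the radial motion is needed, provided that the direction keeps changing. Let $Y$ be a Markov process on any space. Attach to each state $y$ a direction $\varphi(y)$ in a compact set and a time scale $c(y)>0$, and start $Y$ from $y$. Suppose that, as $c(y)\to\infty$ and $\varphi(y)\to\theta$, the process
\begin{equation}\label{dirintro}
\bigl(\varphi(Y_{c(y)t}),\ t\ge0\bigr)
\end{equation}
converges to a limit which never settles. Our main result, Theorem \ref{main}, states that
\begin{equation}\label{fullintro}
\Bigl(\Bigl(\frac{c(Y_{c(y)t})}{c(y)},\ \varphi(Y_{c(y)t})\Bigr),\ t\ge0\Bigr)
\end{equation}
then converges to a self-similar Markov process, up to the time at which that process reaches the origin. The only side condition is that the direction does not freeze when $Y$ starts from a state where $c$ is bounded. The limit of (\ref{dirintro}) is not Markovian in general, and it is not assumed to come from a self-similar process. The tightness of the radial part, the uniqueness of its limit, the Markov property and the representation (\ref{LK}) are all conclusions.

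For example, a Markov chain on $\R^d$, $d\ge2$, whose direction converges on the time scale $|y|^2$ to that of Brownian motion satisfies Donsker's theorem. On the real line even less is required. By Theorem \ref{runs}, the functional limit theorem is equivalent to the convergence in law of two scalar random variables,
\[
H_1/c(y)\qquad\text{and}\qquad (H_2-H_1)/c(y),
\]
taken separately, from each side of the origin. The possible limits are then the processes with infinitely many sign changes which are the subject of \cite{CPR}. Theorem \ref{origin} carries the principle to processes started from a fixed state and to the passage through the origin.

Converse theorems based on time statistics go back to Darling and Kac \cite{DK} and Lamperti \cite{L58}. There, a limit law for an occupation time implies the regular variation of a scalar function. We know of no earlier result in which the direction yields the convergence of the whole process. Two ingredients of our rigidity argument have precedents. One is the recovery of the clock of a Markov process from its trajectory, due to Blumenthal, Getoor and McKean \cite{BGM} and Chacon and Jamison \cite{CJ}. The other is the cancellation of a factor whose logarithm has a one-sided exponential moment; a lemma of this kind is used by Behme and Lindner \cite{BL} in injectivity problems for exponential functionals. We need both ideas for processes that are not yet known to be Markov, and we prove what we use.

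Our criteria concern the laws of observed quantities rather than one-step transition probabilities, so they complement the explicit sufficient conditions quoted above. They do not cover limits whose direction settles or which jump to the origin. Through the origin we obtain only finite-dimensional convergence.

The paper is arranged as follows. Section \ref{paths} introduces the path space. The rigidity theorem is stated in Section \ref{rigsec} and the limit theorems in Section \ref{limsec}. Section \ref{proofs} contains the proofs. In Section \ref{examples} we consider Brownian and stable limits, a random walk with no linear scaling limit, and an example showing that one run is not enough.

\section{Preliminaries and main results}

\subsection{Restless paths}\label{paths}

Let $(S,d_S)$ be a compact metric space of diameter at most $1$, whose points are called directions. Let $\cC=(0,\infty)\times S$, with the metric $|\log(r/r')|+d_S(\theta,\theta')$. A path is a c\`adl\`ag function on an interval $[0,\zeta)$, $0<\zeta\le\infty$, with values in $S$ or in $\cC$. It is sent to a cemetery at time $\zeta$.

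Fix $\eta\in(0,1)$. For a path $\omega$ in $S$ and $s\le t<\zeta$, put
\[
N[s,t]=\sup\sum_{i=1}^k\bigl(d_S(\omega_{t_{i-1}},\omega_{t_i})-\eta\bigr)^+,\qquad N_t=N[0,t],\qquad \kappa_a=\inf\{t:N_t>a\},
\]
the supremum being over $s\le t_0<\dots<t_k\le t$. This is the truncated variation of \L ochowski \cite{Loc}. We set $N_t=\infty$ for $t\ge\zeta$. For a path $(R,V)$ in $\cC$, these symbols refer to $V$. The function $N$ is finite and right continuous on $[0,\zeta)$, its jumps are at most $1$, and
\begin{equation}\label{Nadd}
N_s+N[s,t]\le N_t\le N_s+N[s,t]+\eta .
\end{equation}
Also, $N_t$ is continuous for the Skorokhod topology on $[0,t]$. Indeed, it is invariant under time changes of $[0,t]$, and the number of non-zero terms in the sum stays bounded in a uniform neighbourhood of a given path.

\begin{definition}
A path is \emph{restless} if $N_t\to\infty$ as $t\uparrow\zeta$. A process is restless if its paths are restless a.s.
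\end{definition}

We work on the set of paths which are restless or have $\zeta=\infty$, with a local Skorokhod topology similar to that of Gradinaru and Haugomat \cite{GH}. Namely, $w^n\to w$ if, for each continuity time $t<\zeta(w)$ of $w$, the restrictions to $[0,t]$ are eventually defined and converge in the Skorokhod sense.

This convergence comes from a separable metric. Let $d_J\le1$ be a Skorokhod metric on paths indexed by $[0,\infty)$, write $m_t(w)=\exp\{-N_t(w)\}$, and take
\[
\int_0^\infty \e^{-t}\Bigl(|m_t(w)-m_t(w')|+\bigl(m_t(w)\wedge m_t(w')\bigr)\,d_J(w_{\cdot\wedge t},w'_{\cdot\wedge t})\Bigr)\dd t .
\]
The equivalence follows from dominated convergence and the extraction of a.e.\ convergent subsequences, because $w^n\to w$ implies $m_t(w^n)\to0$ for $t>\zeta(w)$. The Borel $\sigma$-field is generated by the coordinates. Convergence in law of processes always refers to this metric, and Skorokhod's representation theorem is available.

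When $S$ is finite we use the discrete metric and $\eta=1/2$. A path is then restless when it has infinitely many jump times $H_1<H_2<\cdots$. Convergence to such a path means convergence of each $H_k$ and of the successive values.

\subsection{Self-similar Markov processes and their directions}\label{rigsec}

\begin{definition}
A \emph{restless self-similar Markov process} is a measurable family $(\PP_z,z\in\cC)$ of laws of a restless process $Z=(R,V)$ with $Z_0=z$, with the following two properties. It is strong Markov for the right continuous natural filtration, and $((rR_{t/r},V_{t/r}),t\ge0)$ under $\PP_{(1,\theta)}$ has law $\PP_{(r,\theta)}$.
\end{definition}

When $S$ is the unit sphere of $\R^d$, the process $X=R^{1/\alpha}V$ is self-similar with index $\alpha$. No Feller property is required in the next statement.

\begin{theorem}\label{rigid}
Let $(\PP_z)$ and $(\PP'_z)$ be restless self-similar Markov processes. If $V$ has the same law under $\PP_{(1,\theta)}$ and $\PP'_{(1,\theta)}$ for every $\theta\in S$, then $\PP_z=\PP'_z$ for every $z\in\cC$.
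\end{theorem}

For the limit theorems we need a version in which the Markov property is not assumed. Let $Q=(Q_\theta,\theta\in S)$ be a measurable family of laws of restless paths in $S$. For $z=(r,\theta)$, let $Q_z$ be the law of $(\omega_{t/r},t\ge0)$ under $Q_\theta$.

\begin{definition}
A restless process $Z=(R,V)$ in $\cC$, adapted to a right continuous filtration $(\cF_t)$, is a \emph{lift of $Q$} if, for every stopping time $T$,
\begin{equation}\label{lift}
\text{the law of } V_{T+\cdot}\text{ given }\cF_T\text{ is }Q_{Z_T}\text{ on }\{T<\zeta\}.
\end{equation}
\end{definition}

Condition (\ref{lift}) does not mention the future of $R$. Nevertheless it determines that future.

\begin{proposition}\label{key}
Suppose that for every $\theta\in S$ there is a lift of $Q$ starting from $(1,\theta)$.
\begin{itemize}
\item[(i)] If $\mu$ is a finite signed measure on $\cC$ and $\int Q_z\,\mu(\dd z)=0$, then $\mu=0$.
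\item[(ii)] The law of a lift of $Q$ is determined by the law of $Z_0$.
\end{itemize}
\end{proposition}

\subsection{Scaling limits}\label{limsec}

Let $(Y,\bP_y)$ be a time homogeneous process with infinite lifetime on a measurable space $E$, strong Markov for a right continuous filtration. Let $c:E\to(0,\infty)$ and $\varphi:E\to S$ be measurable, and suppose that $(c(Y),\varphi(Y))$ is c\`adl\`ag in $\cC$. A chain in discrete time is included by adding the fractional part of time to its state. For $\lambda>0$ put
\[
Z^\lambda_t=(R^\lambda_t,V^\lambda_t)=\bigl(c(Y_{\lambda t})/\lambda,\ \varphi(Y_{\lambda t})\bigr),\qquad t\ge0 .
\]
We write $y_n\leadsto\theta$ if $c(y_n)\to\infty$ and $\varphi(y_n)\to\theta$. The following two conditions are assumed throughout.
\begin{itemize}
\item[H.1] For every $\theta\in S$ there is a sequence $y_n\leadsto\theta$.
\item[H.2] For all finite $a$ and $M$, $\ \sup_{c(y)\le M}\bP_y\bigl(\kappa_a(\varphi(Y))>t\bigr)\to0$ as $t\to\infty$.
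\end{itemize}
For a chain with finite level sets $\{c\le M\}$, H.2 only says that $\varphi(Y)$ is restless from every starting point.

\begin{theorem}\label{main}
\begin{itemize}
\item[(i)] The following are equivalent.
\begin{itemize}
\item[(a)] Whenever $y_n\leadsto\theta$, the process $V^{c(y_n)}$ under $\bP_{y_n}$ converges in law to a restless process.
\item[(b)] There is a restless self-similar Markov process $(\PP_z)$ such that the law of $Z^{\lambda_n}$ under $\bP_{y_n}$ converges to $\PP_z$ whenever $\lambda_n\to\infty$ and $(c(y_n)/\lambda_n,\varphi(y_n))\to z\in\cC$.
\end{itemize}
\item[(ii)] The limit in (b) is the Lamperti--Kiu transform (\ref{LK}) of a conservative Feller Markov additive process on $\R\times S$ for which $\Theta$ has no absorbing state. Moreover, $R_t\to0$ as $t\uparrow\zeta$, a.s.\ on $\{\zeta<\infty\}$.
\item[(iii)] Conversely, the transform of every such Markov additive process is restless for small enough $\eta$, and it arises as a limit in (b).
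\end{itemize}
\end{theorem}

We next consider other initial conditions, and times beyond $\zeta$. Fix a probability measure $\pi$ on $E$. A sequence of scales $\lambda_n\to\infty$ and initial laws is called \emph{admissible} in two cases: all the initial laws equal $\pi$, or they are Dirac masses and $Z_0^{\lambda_n}$ converges in $\cC$.

\begin{theorem}\label{origin}
Assume condition (a) of Theorem \ref{main}.
\begin{itemize}
\item[(i)] For any $\lambda_n\to\infty$ and any initial laws, $V^{\lambda_n}$ converges in law to a restless process if and only if $Z^{\lambda_n}_0$ converges in law in $\cC$. In particular, under $\bP_\pi$, the pair $(c(Y_t)/t,\varphi(Y_t))$ has a limit law in $\cC$ as $t\to\infty$ if and only if $(\varphi(Y_{t(1+s)}),s\ge0)$ has a restless limit.
\item[(ii)] The $\cC$-valued finite-dimensional distributions of $(Z^{\lambda_n}_t,t>0)$ converge along every admissible sequence if and only if, for each $t>0$, the process $V^{\lambda_n}_{t+\cdot}$ has a restless limit along every admissible sequence. The limits are then Markov, with a conservative self-similar transition function on $\cC$ which satisfies $p_t(z,\cdot)\ge\PP_z(Z_t\in\cdot\,,t<\zeta)$. The limit under $\bP_\pi$ is self-similar and starts from the origin, in the sense that $R_t\to0$ in probability as $t\downarrow0$.
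\end{itemize}
\end{theorem}

With finitely many directions, condition (a) reduces to two limit laws. Let $H_k$ be the time of the $k$th change of direction, with $H_2-H_1=\infty$ if $H_1=\infty$.

\begin{theorem}\label{runs}
Let $S$ be finite. Then (a) and (b) of Theorem \ref{main} hold if and only if, for every $\theta\in S$, under $\bP_y$ with $\varphi(y)=\theta$ and $c(y)\to\infty$,
\begin{equation}\label{tworuns}
\frac{H_1}{c(y)}\qquad\text{and}\qquad\Bigl(\frac{H_2-H_1}{c(y)},\ \varphi(Y_{H_1})\Bigr)
\end{equation}
each converge in law, in $(0,\infty)$ and $(0,\infty)\times S$ respectively. These limit laws determine the limit process.
\end{theorem}

\begin{remark}\label{real}
For $S=\{-1,1\}$ the variable $\varphi(Y_{H_1})$ is deterministic. The limit $X=VR$ is a real-valued self-similar Markov process of index $1$. By the representation of Chaumont, Pant\'i and Rivero \cite{CPR}, it is built from independent L\'evy processes $\xi^\pm$, exponential times $\zeta^\pm$ and jumps $U^\pm$. The two limits in (\ref{tworuns}) must therefore have the laws of
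\[
A^\pm=\int_0^{\zeta^\pm}\exp\{\xi^\pm_s\}\,\dd s\qquad\text{and}\qquad\exp\{\xi^\pm_{\zeta^\pm}+U^\pm\}\,A^\mp .
\]
So Theorem \ref{runs} also identifies all possible limit laws of the first two runs.
\end{remark}

\section{Proofs}\label{proofs}

We write $*$ for the convolution of measures on the multiplicative group $(0,\infty)$.

\begin{lemma}\label{cancel}
Let $\gamma$ be a probability measure on $(0,\infty)$ with $\gamma((0,s])\le Cs$ for all $s$. If $\nu$ is a finite signed measure and $\nu*\gamma=0$, then $\nu=0$.
\end{lemma}

\begin{proof}
The function $\int x^w\gamma(\dd x)$ is analytic for $-1<\operatorname{Re}w<0$, continuous up to the imaginary axis, and equal to $1$ at $0$. By the reflection principle it cannot vanish on an interval of that axis. So $\int x^{\mathrm{i}u}\nu(\dd x)$ vanishes for a dense set of real $u$, and hence for all $u$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
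(i) Call $\theta$ \emph{determining} if the only finite signed measure $\nu$ on $(0,\infty)$ with
\begin{equation}\label{null}
\int Q_{(r,\theta)}\,\nu(\dd r)=0
\end{equation}
is $\nu=0$. Let $\int Q_z\,\mu(\dd z)=0$, and write $\mu(\dd r,\dd\theta)=\bar\mu(\dd\theta)\nu_\theta(\dd r)$, where $\bar\mu$ is the marginal of $|\mu|$ on $S$. By (\ref{lift}) at time $0$, we have $\omega_0=\theta$ a.s.\ under $Q_{(r,\theta)}$. Test against $f(\omega_0)F(\omega)$, with $F$ in a countable measure determining class. This shows that $\nu_\theta$ satisfies (\ref{null}) for $\bar\mu$-a.e.\ $\theta$. Consequently,
\begin{equation}\label{reduce}
\mu=0\ \text{ if }\int Q_z\,\mu(\dd z)=0\text{ and $\bar\mu$-a.e.\ direction is determining.}
\end{equation}
It remains to show that every direction is determining. Fix $\theta$, a measure $\nu$ satisfying (\ref{null}), and a lift $Z$ starting from $(1,\theta)$.

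An event which depends only on the germ of $V$ at $0$ belongs to $\cF_0$. By (\ref{lift}) it is also independent of $\cF_0$, so its probability is $0$ or $1$. Let $\sigma=\inf\{t:\omega_t\ne\omega_0\}$ and
\[
S_0=\{x\in S:Q_x(\sigma>0)=1\}.
\]
This set is Borel, and $Q_x(\sigma>0)=0$ for $x\notin S_0$. Let $\Gamma$ be the event that every interval $(0,t)$ contains a non-degenerate interval on which $V$ is constant. Its probability is also $0$ or $1$. We distinguish three cases.

\smallskip
\emph{Case 1: $\theta\in S_0$.} As $V$ is restless, $0<\sigma<\zeta$ a.s. Put $p(s)=Q_\theta(\sigma\le s)$. Choose $t_0>0$ such that $\PP(\sigma>t_0,\ \sup_{t\le t_0}R_t\le2)\ge1/2$. For $t\le t_0$, (\ref{lift}) gives
\[
\PP(t<\sigma\le t+2s)=\EE\bigl[p(2s/R_t);\sigma>t\bigr]\ge p(s)/2 .
\]
Summing over the multiples $t$ of $2s$ in $[0,t_0]$, we obtain $p(s)\le4s/t_0$. The image of (\ref{null}) under $\sigma$ says that the convolution of $\nu$ with the law of $\sigma$ vanishes. By Lemma \ref{cancel}, $\nu=0$.

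\smallskip
\emph{Case 2: $\theta\notin S_0$ and $\PP(\Gamma)=1$.} For $0<\varepsilon<\eta/2$ let
\[
\tau_\varepsilon=\inf\{t:d_S(\omega_t,\omega_0)>\varepsilon\}.
\]
On a restless path $0<\tau_\varepsilon<\zeta$. In the present case $\tau_\varepsilon\to0$ a.s.\ as $\varepsilon\to0$. Let $T_{\varepsilon,m}$ be the first of the times $(1+j/m)\tau_\varepsilon$, $j=0,1,\dots$, at which the direction belongs to $S_0$, and $\infty$ if there is none. This is a stopping time. It is a functional of the direction path alone, and it is multiplied by $r$ when $\omega$ is replaced by $\omega_{\cdot/r}$.

By (\ref{lift}) at rational times, a.s.\ the value of $V$ on each of its intervals of constancy belongs to $S_0$. If $[u,v]$ is such an interval and $\tau_\varepsilon\le u$, then $T_{\varepsilon,m}\le v$ for large $m$. Since $\PP(\Gamma)=1$, we can choose $T_n=T_{\varepsilon_n,m_n}$ tending to $0$ in probability. Apply (\ref{null}) to the functional $F(\omega_{T_n+\cdot})\mathbf 1_{\{T_n<\zeta\}}$ and use (\ref{lift}). This gives
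\[
\int\nu(\dd r)\,\EE\bigl[Q_{(rR_{T_n},V_{T_n})}(F);T_n<\zeta\bigr]=0
\]
for all bounded measurable $F$. Here $V_{T_n}\in S_0$. By Case 1 and (\ref{reduce}),
\[
\int\nu(\dd r)\,\EE\bigl[g(rR_{T_n});T_n<\zeta\bigr]=0
\]
for every bounded continuous $g$. As $R_{T_n}\to1$ in probability, $\int g\,\dd\nu=0$.

\smallskip
\emph{Case 3: $\PP(\Gamma)=0$.} We construct a consistent estimator of $r$ from the direction path. Let $0<\varepsilon<\eta/2$ and $\delta>0$. Put $T_0=0$ and $T_{k+1}=T_k+\tau_\varepsilon(\omega_{T_k+\cdot})$. These times are smaller than $\zeta$ and increase to $\zeta$. Define
\[
q(x)=Q_x(\tau_\varepsilon\wedge\delta),\qquad L_t(\omega)=\sum_{k:\,T_k<t}q(\omega_{T_k}).
\]
Note that $L_t(\omega_{\cdot/r})=L_{t/r}(\omega)$. By (\ref{lift}), the variables
\[
D_k=\delta\wedge\frac{T_{k+1}-T_k}{R_{T_k}}
\]
satisfy $\EE[D_k\mid\cF_{T_k}]=q(V_{T_k})$. Let $\rho=\zeta\wedge\inf\{t:R_t<1/2\}$. The sum of the $D_k$ with $T_k<t\wedge\rho$ is at most $2t+\delta$. Orthogonality of martingale increments and $D_k^2\le\delta D_k$ therefore give
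\begin{equation}\label{var}
\EE\Bigl[\Bigl(\sum_{k:\,T_k<t\wedge\rho}\bigl(D_k-q(V_{T_k})\bigr)\Bigr)^2\Bigr]\le\delta(2t+\delta).
\end{equation}

Suppose that $t<\zeta$ and that $V$ has no interval of constancy in $(0,2t)$. Then
\[
\max\{T_{k+1}-T_k:T_k<t\}\to0\qquad\text{as }\varepsilon\to0 .
\]
Otherwise there would be intervals of a fixed length, starting before $t$, on which the oscillation of $V$ tends to $0$. A limit of them would be an interval of constancy.

Now take $h=1/n$ and $\delta=h^2$. Since $\PP(\Gamma)=0$, we can choose $\varepsilon=\varepsilon_n$ so that, with probability tending to $1$,
\[
\sqrt h<\rho\qquad\text{and}\qquad\max\{T_{k+1}-T_k:T_k<\sqrt h\}\le h^2/2 .
\]
Fix $s>0$ and take $n$ so large that $sh\le\sqrt h$. On this event the truncation in $D_k$ is inactive for $T_k<sh$, and
\[
\frac{sh}{\sup_{t\le\sqrt h}R_t}\le\sum_{k:\,T_k<sh}D_k\le\frac{sh+h^2}{\inf_{t\le\sqrt h}R_t}.
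\]
Together with (\ref{var}) and the right continuity of $R$, this shows that $L_{sh}(V)/h\to s$ in probability. Taking $s=1/r$, we see that $L_h/h\to1/r$ in $Q_{(r,\theta)}$-probability, for every $r>0$. Apply (\ref{null}) to $g(L_h/h)$, where $g$ is continuous with compact support in $(0,\infty)$. By dominated convergence, $\int g(1/r)\,\nu(\dd r)=0$. Thus $\nu=0$, and (i) is proved.

\smallskip
(ii) Let $0=t_0<t_1<\cdots$. Suppose that the law of $(Z_{t_0},\dots,Z_{t_k})$ on $\{t_k<\zeta\}$ is determined by that of $Z_0$. Let $G$ be a bounded measurable function of this vector, and put $t=t_{k+1}$ and $u=t-t_k$. Using (\ref{lift}) at $t$ and at $t_k$, we get for every bounded measurable $F$
\[
\EE\bigl[G\,Q_{Z_t}(F);t<\zeta\bigr]=\EE\bigl[G\,F(V_{t+\cdot});t<\zeta\bigr]
=\EE\bigl[G\,Q_{Z_{t_k}}\bigl(F(\omega_{u+\cdot});u<\zeta\bigr);t_k<\zeta\bigr].
\]
The right-hand side is determined. By (i), so is the measure $\EE[G;Z_t\in\cdot\,,t<\zeta]$. The result follows by induction.
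\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Let $Q_\theta$ be the common law of $V$ from $(1,\theta)$. By scaling and the strong Markov property, both processes are lifts of $Q$. Apply Proposition \ref{key}(ii).
\end{proof}

In the next four lemmas we assume condition (a) of Theorem \ref{main}. Interlacing two sequences shows that the limit law depends only on $\theta$, and we call it $Q_\theta$.

\begin{lemma}\label{uniform}
The map $z\mapsto Q_z$ is weakly continuous. For all $\varepsilon>0$, $a\ge0$, $L>1$ and every bounded continuous $F$,
\begin{gather}
\lim_{\delta\to0}\ \limsup_{c(y)\to\infty}\ \bP_y\Bigl(\sup_{t\le\delta c(y)}d_S(\varphi(Y_t),\varphi(y))>\varepsilon\Bigr)=0,\label{U1}\\
\lim_{t\to\infty}\ \sup_{y\in E}\ \bP_y\bigl(\kappa_a(\varphi(Y))>t(1+c(y))\bigr)=0,\label{U2}\\
\lim_{\lambda\to\infty}\ \sup_{y:\,1/L\le c(y)/\lambda\le L}\ \bigl|\bE_y[F(V^\lambda)]-Q_{(c(y)/\lambda,\varphi(y))}(F)\bigr|=0.\label{U3}
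\end{gather}
\end{lemma}

\begin{proof}
Let $\theta_n\to\theta$. By H.1, choose $y_n$ with $c(y_n)\ge n$, $d_S(\varphi(y_n),\theta_n)\le1/n$ and $|\bE_{y_n}F(V^{c(y_n)})-Q_{\theta_n}(F)|\le1/n$. Then $y_n\leadsto\theta$, so $Q_{\theta_n}(F)\to Q_\theta(F)$. Since $(r,\omega)\mapsto\omega_{\cdot/r}$ is continuous, $Q_z$ is continuous in $z$.

If one of the three limits failed, it would fail along a sequence of states with $c(y_n)\to\infty$; for (\ref{U2}) this uses H.2. By compactness we may suppose that $y_n\leadsto\theta$ and, for (\ref{U3}), that $c(y_n)/\lambda_n$ converges. We then contradict (a). For (\ref{U1}) this is because the limit is right continuous at $0$. For (\ref{U2}) it is because the limit has a continuity time $t<\zeta$ with $N_t>a$. For (\ref{U3}) it is because $Q_z$ is continuous.
\end{proof}

The next lemma says that the time scale cannot become very small or very large without this being visible in the direction.

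\begin{lemma}\label{escape}
Let $\lambda_n\to\infty$, take any initial laws, and write $Z^n=Z^{\lambda_n}$ and $\kappa^n_a=\kappa_a(V^n)$. If $V^n$ converges in law to a restless process, then for each $a\ge0$ the sequences
\[
\kappa_a^n\qquad\text{and}\qquad\sup_{t\le\kappa^n_a}|\log R^n_t|
\]
are bounded in probability as $n\to\infty$. In particular, the laws of $R^n_0$ are tight in $(0,\infty)$.
\end{lemma}

\begin{proof}
A restless path has $\kappa_a<\zeta$ and $N_{\kappa_a}\le a+1$. So it has continuity times $t_1<t_2<\zeta$ with $a<N_{t_1}\le N_{t_2}<a+2$. Any sequence converging to it eventually satisfies $\kappa_a\le t_1$ and $\kappa_{a+2}\ge t_2$. By Skorokhod's representation, $\kappa^n_a$ is bounded in probability for each $a$, and $\kappa^n_{a+2}-\kappa^n_a$ is bounded away from $0$ in probability.

Let $T=\inf\{t:|\log R^n_t|>\log L\}$ and $B=\{T\le\kappa^n_a,\ T<\infty\}$. On $B$, either $R^n_T\le1/L$ or $R^n_T\ge L$.

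By (\ref{Nadd}), $\kappa^n_{a+2}\le T+\kappa_{a+2}(V^n_{T+\cdot})$. By the strong Markov property and (\ref{U2}), there is a $u$, independent of $n$ and $L$, such that
\[
\tfrac12\,\bP(B,\ R^n_T\le1/L)\le\bP\bigl(\kappa^n_{a+2}-\kappa^n_a\le u(1/\lambda_n+1/L)\bigr).
\]
Next, by (\ref{U1}), there is a $\delta>0$ with the following property for large $n$. Given the past at $T$, on $\{R^n_T\ge L\}$, the direction stays within $\eta/2$ of $V^n_T$ during $[T,T+\delta L]$ with probability at least $1/2$. When this happens on $B$, (\ref{Nadd}) gives $N_{T+\delta L}\le a+1+\eta<a+2$. Hence
\[
\tfrac12\,\bP(B,\ R^n_T\ge L)\le\bP(\kappa^n_{a+2}\ge\delta L).
\]
Both right-hand sides vanish as $n\to\infty$ and then $L\to\infty$.
\end{proof}

\begin{lemma}\label{slow}
For every $\varepsilon>0$,
\begin{equation}\label{U4}
\lim_{\delta\to0}\ \limsup_{c(y)\to\infty}\ \bP_y\Bigl(\sup_{t\le\delta c(y)}\bigl|\log\bigl(c(Y_t)/c(y)\bigr)\bigr|>\varepsilon\Bigr)=0 .
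\end{equation}
\end{lemma}

\begin{proof}
Suppose not. Then there are $y_n\leadsto\theta$, $\delta_n\to0$ and $p>0$ such that, with $\lambda_n=c(y_n)$ and $T_n=\delta_n\wedge\inf\{t:|\log R^n_t|>\varepsilon\}$,
\[
\bP_{y_n}\bigl(|\log R^n_{T_n}|\ge\varepsilon\bigr)\ge p .
\]
If $w^n\to w$ and $s_n\to0$, then $w^n_{s_n+\cdot}\to w$, because $w$ is right continuous at $0$. So the law of $V^n_{T_n+\cdot}$ also converges to $Q_\theta$, and $V^n_{T_n}\to\theta$ in probability.

Apply Lemma \ref{escape} to the process restarted at $T_n$. Along a subsequence, the law of $R^n_{T_n}$ converges to a probability measure $\mu$ on $(0,\infty)$, and $\mu$ is not the Dirac mass at $1$. The strong Markov property and (\ref{U3}) give
\[
Q_\theta=\int Q_{(r,\theta)}\,\mu(\dd r).
\]
On a restless path $0<\kappa_0<\infty$. Hence $\psi(u)=Q_\theta(\kappa_0^{\mathrm{i}u})$ satisfies $\psi(u)=\psi(u)\int r^{\mathrm{i}u}\mu(\dd r)$. Since $\psi\ne0$ near $0$, the last integral equals $1$ for all small $u$. This forces $\mu$ to be the Dirac mass at $1$, a contradiction.
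\end{proof}

\begin{lemma}\label{limits}
Let $y_n\leadsto\theta$, and consider $Z^n=Z^{c(y_n)}$ under $\bP_{y_n}$. Every subsequence has a further subsequence which converges in law to a lift of $Q$ starting from $(1,\theta)$.
\end{lemma}

\begin{proof}
Fix an integer $a\ge2$. By Lemma \ref{escape}, the stopped processes $Z^n_{\cdot\wedge\kappa^n_a}$ stay in a compact subset of $\cC$ with probability close to $1$. Consider a stopping time at which $R^n\ge1/L$. By the strong Markov property, (\ref{U1}) and (\ref{U4}), the displacement of $Z^n$ during the next $\delta_n$ units of time tends to $0$ in probability, for any $\delta_n\to0$. So the stopped processes are tight in the usual Skorokhod space, by Aldous's criterion \cite[Theorems 16.10 and 16.11]{Kal}.

By a diagonal extraction and Skorokhod's representation, we may suppose that a.s., for every integer $a\ge2$,
\[
(Z^n_{\cdot\wedge\kappa^n_a},\kappa^n_a)\to(Z^{(a)},k_a),\qquad k_a<\infty .
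\]
The times $k_a$ are non-decreasing; let $\zeta$ be their limit. For $b\ge a$ the paths $Z^{(a)}$ and $Z^{(b)}$ agree on $[0,k_a)$, so they define a path $Z$ on $[0,\zeta)$. The path $Z^{(a)}$ is constant after $k_a$, and by continuity its total truncated variation is at least $a$. Hence $k_a>0$ and $N_{k_a-}(Z)\ge a-1$. Thus $Z$ is restless and $Z^n\to Z$.

It remains to check (\ref{lift}). Call $t$ regular if a.s.\ $\zeta\ne t$ and $Z$ does not jump at $t$. All but countably many times are regular. Take regular times $s_1,\dots,s_k\le t$, with $t$ regular, and bounded continuous functions $g$ and $F$. Put
\[
G(Z)=g(Z_{s_1},\dots,Z_{s_k})\exp\{-N_t\},
\]
with $G(Z)=0$ if $t\ge\zeta$. The Markov property of $Y$ and (\ref{U3}) give
\[
\bE\bigl[G(Z^n)F(V^n_{t+\cdot})\bigr]-\bE\bigl[G(Z^n)\,Q_{Z^n_t}(F)\bigr]\to0 .
\]
Indeed, the event $\{N_t>a\}$ contributes $O(\e^{-a})$. On its complement $t\le\kappa^n_a$, so $R^n_t$ is controlled by Lemma \ref{escape}.

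Both integrands converge a.s., with limit $0$ on $\{t>\zeta\}$. Therefore
\[
\EE[G(Z)F(V_{t+\cdot})]=\EE[G(Z)\,Q_{Z_t}(F)].
\]
The factor $\exp\{-N_t\}$ is positive on $\{t<\zeta\}$ and depends only on the path up to $t$. So (\ref{lift}) holds at each regular time, for the natural filtration.

A stopping time $T$ of the right continuous natural filtration is a decreasing limit of natural stopping times, strictly larger than $T$, which take countably many regular values. On $[0,\zeta)$ the maps $t\mapsto F(V_{t+\cdot})$ and $t\mapsto Q_{Z_t}(F)$ are right continuous. Bounded convergence gives (\ref{lift}) at $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Clearly (b) implies (a). Assume (a). By H.1 and Lemma \ref{limits}, the hypothesis of Proposition \ref{key} holds. So all the subsequential limits in Lemma \ref{limits} have the same law $\PP_{(1,\theta)}$, and $Z^{c(y_n)}$ converges to it.

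Define $\PP_{(r,\theta)}$ by scaling; it is again the law of a lift of $Q$. If $r_n=c(y_n)/\lambda_n$, then
\[
Z^{\lambda_n}_t=\bigl(r_nR^{c(y_n)}_{t/r_n},\ V^{c(y_n)}_{t/r_n}\bigr),
\]
which gives the convergence in (b). The argument at the start of the proof of Lemma \ref{uniform} shows that $z\mapsto\PP_z$ is weakly continuous, and hence measurable.

Let $T$ be a stopping time, and let $B\in\cF_T$ be a subset of $\{T<\zeta\}$ with $\PP_z(B)>0$. Under $\PP_z(\cdot\mid B)$, the process $Z_{T+\cdot}$ is a lift of $Q$, with some initial law $\mu$. The mixture $\int\PP_{z'}\,\mu(\dd z')$ is also the law of a lift with initial law $\mu$. By Proposition \ref{key}(ii) the two laws coincide. This is the strong Markov property.

\smallskip
(ii) Let $\rho_0=0$, and let $\rho_{k+1}$ be the first time after $\rho_k$ at which $Z$ is at distance more than $\eta/2$ from $Z_{\rho_k}$. Since $Z$ is restless and c\`adl\`ag, $\rho_k<\zeta$ and $\rho_k\uparrow\zeta$. Pass to the limit in (\ref{U1}) and (\ref{U4}) and use scaling. We find $\delta>0$ such that, for all $z$ and $k$,
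\[
\PP_z\bigl(\rho_{k+1}-\rho_k\ge\delta R_{\rho_k}\mid\cF_{\rho_k}\bigr)\ge1/2 .
\]
On $[\rho_k,\rho_{k+1})$ we have $R\le2R_{\rho_k}$. The conditional Borel--Cantelli lemma now has two consequences. First, $\int_0^\zeta\dd s/R_s=\infty$ a.s. Second, $\zeta=\infty$ a.s.\ on the event $\{\limsup_kR_{\rho_k}>0\}$. The latter proves that $R_t\to0$ as $t\uparrow\zeta$ on $\{\zeta<\infty\}$.

Let $(\xi,\Theta)$ be $(\log R,V)$ time changed by the inverse of $t\mapsto\int_0^t\dd s/R_s$. It is a conservative strong Markov process, it is additive by scaling, and (\ref{LK}) holds. The time change is a continuous map into the Skorokhod space at every path with $\int_0^\zeta\dd s/R_s=\infty$. So the law of $(\xi,\Theta)$ is continuous in the starting point. By additivity and the compactness of $S$, its resolvent preserves $C_0(\R\times S)$. As the paths are right continuous, the process is Feller. Finally, $\Theta$ has no absorbing state because $V$ is restless.

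\smallskip
(iii) For each $\theta$ there are $t,\varepsilon>0$ such that, starting from $\theta$, the event $\{d_S(\Theta_t,\theta)>3\varepsilon\}$ has positive probability. By the Feller property, its probability is bounded below for starting points near $\theta$. By compactness there are $\eta,t_0,p>0$ such that, from any starting point, $\Theta$ moves by more than $2\eta$ before time $t_0$ with probability at least $p$. Hence $\Theta$ and its time changes are restless, and $\kappa_a(\Theta)$ is bounded in probability uniformly in the starting point. Moreover, the law of $(\xi-\xi_0,\Theta)$ is continuous in $\Theta_0$, by \cite[Theorem 4.2.5]{EK}, so these laws form a compact family.

Put $c(x,\theta)=1\vee\e^x$ and $\varphi(x,\theta)=\theta$. Let $Y$ be $(\xi,\Theta)$ time changed by the inverse of $\int_0^\cdot(1\vee\e^{\xi_s})\,\dd s$. Condition H.1 is clear, and H.2 follows from
\[
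\kappa_a(\varphi(Y))\le c(Y_0)\int_0^{\kappa_a(\Theta)}\bigl(1\vee\e^{\xi_s-\xi_0}\bigr)\,\dd s .
\]
For $\lambda=\e^{\xi_0}\ge1$, the process $Z^\lambda$ is given by (\ref{LK}) with $\e^{\xi}$ replaced by $\lambda^{-1}\vee\e^{\xi-\xi_0}$. As $\lambda\to\infty$ and $\Theta_0\to\theta$, it converges to the Lamperti--Kiu transform started from $(1,\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{origin}]
(i) If the law of $Z^{\lambda_n}_0$ converges to $\mu$, then by (\ref{U3}) the law of $V^{\lambda_n}$ converges to $\int Q_z\,\mu(\dd z)$. Conversely, suppose that $V^{\lambda_n}$ has a restless limit. By Lemma \ref{escape} the laws of $Z^{\lambda_n}_0$ are tight in $\cC$. For each of their limit points $\mu$, the law of that restless limit is $\int Q_z\,\mu(\dd z)$. By Proposition \ref{key}(i) there is only one limit point. For the last assertion, take the law of $Y_{\lambda_n}$ under $\bP_\pi$ as initial law.

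\smallskip
(ii) Apply (i) with the law of $Y_{\lambda_nt}$ as initial law. The condition on $V^{\lambda_n}_{t+\cdot}$ is then equivalent to the convergence in law of $Z^{\lambda_n}_t$, which proves its necessity.

Suppose that it holds. By interlacing, the limit law of $Z_t^{\lambda_n}$ is a measure $\mu_t$ which does not depend on the sequence when the initial law is $\pi$. Similarly, it is a measure $p_t(z,\cdot)$ when $Z^{\lambda_n}_0\to z$. Let $f$ be bounded and continuous. As in Lemma \ref{uniform}, $p_tf$ is continuous and
\[
\bE_yf(Z^\lambda_t)-p_tf\bigl(c(y)/\lambda,\varphi(y)\bigr)\to0\qquad\text{as }\lambda\to\infty,
\]
uniformly for $c(y)/\lambda$ in compact subsets of $(0,\infty)$. The one-dimensional laws are tight in $\cC$. So the Markov property of $Y$ and induction give the convergence of the finite-dimensional distributions to those of a Markov process with transition function $p_t$. Under $\bP_\pi$ its entrance law is $(\mu_t)$.

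Replacing $\lambda_n$ by a constant multiple shows that the limits are self-similar. In particular, $\mu_t$ is the image of $\mu_1$ under $(r,\theta)\mapsto(tr,\theta)$, so $R_t\to0$ in probability as $t\downarrow0$. Finally, the Feller process $(\xi,\Theta)$ is quasi-left continuous, so under $\PP_z$ the process $Z$ has no fixed time of discontinuity before $\zeta$. Fatou's lemma gives $p_tf(z)\ge\EE_z[f(Z_t);t<\zeta]$ for continuous $f\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{runs}]
Condition (a) clearly implies the convergence of (\ref{tworuns}). Conversely, assume this convergence. Let $\gamma_\theta$ be the limit law of $H_1/c(y)$. Let $\beta_{\theta j}$ be the limit law of $(H_2-H_1)/c(y)$ restricted to the event $\{\varphi(Y_{H_1})=j\}$. Fix $y_n\leadsto\theta$, put $\lambda_n=c(y_n)$, and let $H^n_k$ be the jump times of $V^n$.

\smallskip
\emph{Step 1.} Let $T_n$ be stopping times. Let $B_n$ be events, determined at time $T_n$, on which $T_n<\infty$ and $V^n_{T_n}=j$. Denote by $\ell_n$ the time from $T_n$ to the next change of direction.

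By the hypothesis and H.2, there are $\delta,u>0$ such that $\bP_y(H_1\ge\delta c(y))\ge1/2$ for large $c(y)$, and $\bP_y(H_1\le u(1+c(y)))\ge1/2$ for all $y$. Hence, for $L>1$ and large $n$,
\begin{align*}
\bP(B_n,\ R^n_{T_n}\ge L)&\le2\,\bP(B_n,\ \ell_n\ge\delta L),\\
\bP(B_n,\ R^n_{T_n}\le1/L)&\le2\,\bP\bigl(B_n,\ \ell_n\le u(1/\lambda_n+1/L)\bigr).
\end{align*}
Suppose that the law of $\ell_n$ on $B_n$ converges weakly to a finite measure $\chi$ on $(0,\infty)$. Then the laws of $R^n_{T_n}$ on $B_n$ are tight in $(0,\infty)$. By the strong Markov property, each of their limit points $\mu$ satisfies $\mu*\gamma_j=\chi$.

\smallskip
\emph{Step 2.} Let $A$ have law $\gamma_\theta$, and let $t\ge0$ not be an atom of $\gamma_\theta$. Apply Step 1 with $T_n=t$ and $B_n=\{H^n_1>t\}$. The laws of $R^n_t$ on $B_n$ are tight, and any limit point $\mu_t$ satisfies
\begin{equation}\label{residual}
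\mu_t*\gamma_\theta=\PP(A-t\in\cdot\,,\ A>t).
\end{equation}
Choose $t_0>0$ with $\PP(A>t_0)\ge3/4$, and then $L$ with $\PP(A>Lt_0)\le1/8$. For $t\le t_0$, (\ref{residual}) shows that $\mu_t$ has mass at least $3/4$ and that $\frac34\mu_t((L,\infty))\le\frac18$. So $\mu_t((0,L])\ge1/2$, and (\ref{residual}) gives
\[
\PP(t<A\le t+Ls)\ge\tfrac12\,\PP(A\le s),\qquad s>0 .
\]
By right continuity this holds for all $t<t_0$. Summing over the multiples of $Ls$ in $[0,t_0)$ yields $\PP(A\le s)\le2Ls/t_0$. Thus Lemma \ref{cancel} applies to $\gamma_\theta$, for every $\theta$. In particular, (\ref{residual}) determines $\mu_t$, and the law of $R^n_t$ on $\{H^n_1>t\}$ converges to $\mu_t$.

\smallskip
\emph{Step 3.} Let $B_n=\{t<H^n_1<\infty,\ V^n_{H^n_1}=j\}$. By Step 2 and the Markov property at time $t$, the law of $H^n_2-H^n_1$ on $B_n$ converges to $\mu_t*\beta_{\theta j}$. Apply Step 1 with $T_n=H^n_1$, and then Lemma \ref{cancel}. The law of $R^n_{H^n_1}$ on $B_n$ converges to the unique measure $\mu_{t,j}$ such that
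\[
\mu_{t,j}*\gamma_j=\mu_t*\beta_{\theta j}.
\]
This holds for $t=0$ and for a dense set of $t$. So $(H^n_1,Z^n_{H^n_1})$ converges in law in $(0,\infty)\times\cC$. The limit is the same for all sequences $y_n\leadsto\theta$, and it is determined by the measures $\gamma$ and $\beta$.

By the strong Markov property and induction, $(H^n_k,Z^n_{H^n_k})_{k\le m}$ converges in law for every $m$. The limiting times are finite and strictly increasing. This is condition (a), and the limit depends only on $\gamma$ and $\beta$. Theorems \ref{main} and \ref{rigid} complete the proof.
\end{proof}

\section{Examples}\label{examples}

\subsection{Brownian and stable limits}

Let $Y$ be a Markov chain on $\R^d$. Let $\varphi(y)=y/|y|$, defined arbitrarily at $0$, and let $c(y)=c_0(|y|)$. Here $c_0:[0,\infty)\to[1,\infty)$ is continuous, strictly increasing and regularly varying with index $\alpha>0$. Assume H.1 and H.2.

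\begin{corollary}\label{euclid}
Let $X$ be a self-similar Markov process on $\R^d\setminus\{0\}$ with index $\alpha$ and with a restless direction. Suppose that, as $|y|\to\infty$ and $y/|y|\to\theta$, the direction of $(Y_{c(y)t},t\ge0)$ under $\bP_y$ converges in law to the direction of $X$ started from $\theta$. Then $(Y_{c(y)t}/|y|,t\ge0)$ converges in law to $X$ started from $\theta$. If $d=1$, it is enough that $H_1/c(y)$ and $(H_2-H_1)/c(y)$ each converge in law to the corresponding run length of $X$.
\end{corollary}

\begin{proof}
By Theorems \ref{main} and \ref{rigid}, $Z^{c(y)}$ converges to $(|X|^\alpha,X/|X|)$. When $d=1$, the process $X$ is itself a limit of this kind, by \cite{CPR} and Theorem \ref{main}(iii). So Theorem \ref{runs} gives the same conclusion from the two runs. It remains to note that $c_0^{-1}(\lambda r)/c_0^{-1}(\lambda)\to r^{1/\alpha}$, locally uniformly in $r\in(0,\infty)$.
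\end{proof}

For $d\ge2$ the corollary applies to Brownian motion, with $c_0(x)=1+x^2$. In this case $\Theta$ is a Brownian motion on the sphere and $\zeta=\infty$. The conclusion is Donsker's theorem from distant starting points, obtained without any assumption on the moments of the increments.

For $d=1$ it applies to the two processes whose characteristics are computed in \cite{CPR}, when jumps of both signs are present. These are the $\alpha$-stable process killed at zero and, for $1<\alpha<2$, the $\alpha$-stable process conditioned to avoid zero. Thus a Markov chain whose first two runs behave like those of a stable process converges to that process, up to the time at which it hits zero. No spatial homogeneity of the chain is assumed.

\subsection{A random walk with no linear scaling limit}

The time scale need not be regularly varying with positive index. Let $Y$ be a random walk whose steps $\Delta$ are symmetric and satisfy $\PP(|\Delta|>x)=1/c_0(x)$. Here $c_0$ is continuous, strictly increasing, unbounded and slowly varying, with $c_0(0)=1$. As shown by Darling \cite{Dar}, such a sum is dominated by its largest term. No linear rescaling of space gives a non-degenerate limit.

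Take $c(y)=c_0(|y|)$ and let $\varphi$ be the sign. Then $\PP(c(\Delta)>u)=1/u$ for $u\ge1$, and $\EE[|\Delta|;|\Delta|\le x]=o(x/c_0(x))$. On the time scale $c(y)$, the steps smaller than $|y|$ are therefore negligible. Larger steps arrive at rate $1$. Each of them multiplies $c$ by a factor with tail $1/u$ and chooses a new sign at random.

So the limit in Theorem \ref{main} exists. In the notation of Remark \ref{real}, $\xi^\pm$ are compound Poisson processes with rate $1/2$ and standard exponential jumps, $\zeta^\pm$ have parameter $1/2$, and $U^\pm$ are standard exponential. The walk is asymptotically self-similar in the coordinate given by its time scale, although it is not so in its own coordinate.

\subsection{One run is not enough}

Let $E=\{y\in\R:|y|\ge1\}$, let $c(y)=|y|$, and let $\varphi$ be the sign. From $y$, the process waits for an exponential time with mean $|y|$. It then jumps to $-y$ if $\lfloor\log_2|y|\rfloor$ is even, and to $-4y$ otherwise.

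Conditions H.1 and H.2 hold, and $H_1/c(y)$ is standard exponential for every $y$. However, $Z^{c(y)}$ has two different subsequential limits as $y\to\infty$. The second convergence in (\ref{tworuns}) therefore cannot be omitted.

\end{document}
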